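\documentclass[pra,twocolumn,aps,amsmath,amssymb,10pt,nofootinbib]{revtex4-2}
\usepackage{hyperref}

\newcommand{\ii}{\mathrm{i}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title{Macrorealism beyond the coherence length: echoes in multi-flavor neutrino oscillations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Beyond the coherence length, two-flavor neutrino oscillations have been found to satisfy the Leggett--Garg inequalities while violating no-signaling-in-time, except at maximal mixing. We determine the late-time behavior of both tests under projective flavor measurements, for any number of flavors, any wave packet and any ratio of the measurement times. At finitely many ratios, fixed by the mass splittings alone, the intermediate measurement produces an echo. A sum rule over the echoes shows that no-signaling-in-time fails at late times if and only if the initial flavor state is not a mass eigenstate. With three or more flavors the echoes can also violate the Leggett--Garg inequalities, by an amount that does not decay with distance. For generic masses the sharp late-time bound is $K_3\le 9/8$. With the measured $\theta_{12}$ and $\theta_{13}$, the Wigner form of the inequalities is violated at late times for every CP phase, for either octant of $\theta_{23}$ and for both mass orderings.
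\end{abstract}

\maketitle

\section{Introduction}

Flavor oscillations are an interference effect that extends over very long distances. This makes neutrinos a natural testing ground for \emph{macrorealism}, the view that a system always has definite properties which can be read without disturbing it~\cite{LG,Review}. The customary tests are the Leggett--Garg inequalities (LGIs) and their Wigner form (WLGIs)~\cite{Saha}. LGIs have been worked out for two and three flavors~\cite{Gango2,Gango3} and confronted with data~\cite{Formaggio,Groth}.

These inequalities are only necessary for macrorealism. A necessary and sufficient criterion is given by the \emph{no-signaling-in-time} (NSIT) and \emph{arrow-of-time} (AoT) equalities~\cite{Kofler,Clemente}. Blasone, Illuminati, Petruzziello, Simonov and Smaldone applied it to two-flavor oscillations~\cite{BIPSS}. They found that, once the mass eigenstates have separated, the LGIs and WLGIs hold, whereas the violation of NSIT tends to $\sin^2(4\theta)/8$. This constant vanishes at maximal mixing. The same authors recently treated three flavors with CP violation~\cite{BIPSS3}. For the parameters they consider, NSIT again fails at late times, and the standard LGIs fail only at short times. Both works use Gaussian packets and equal time intervals, and write the joint probability of two given flavors as a product of oscillation probabilities.

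The separation of wave packets is, however, reversible. Dephasing of this kind is undone in spin echoes~\cite{Hahn}, and in coherence transfer echoes, where defocusing and refocusing occur at different frequencies~\cite{Maudsley}. Kersten and Smirnov described a related catch-up effect for neutrinos crossing layers of matter~\cite{Kersten}. It is also known that a qubit dephased by a continuous degree of freedom can violate Kolmogorov consistency, that is NSIT, when measured in a basis unbiased to the dephasing basis~\cite{Smirne,Strasberg,Milz}. For Markovian dephasing, unbiased bases can instead give classical statistics~\cite{Lonigro}.

In this paper we keep the wave packet through the intermediate measurement and let the ratio $r=t_2/t_1$ of the measurement times vary. For $N$ flavors and an arbitrary momentum distribution we obtain three results.
\begin{enumerate}
\item The late-time violations of NSIT obey a sum rule, Eq.~\eqref{sumrule}. It gives a positive lower bound on the largest of them whenever the neutrino oscillates at all. Away from the echoes, the sharp upper bound in the survival channel is $(N-1)/4N$.
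\item The late-time validity of the LGIs does not extend beyond two flavors. For $N\ge3$ they can fail when $r=\Delta m^2_{ji}/\Delta m^2_{jk}$, and at no other fixed ratio. For generic masses the largest late-time value of the Leggett--Garg parameter $K_3$ is exactly $9/8$, for every $N\ge 3$.
\item The effect is present for the observed mixing. A WLGI is violated at late times irrespective of the CP phase, the octant and the mass ordering, and a standard LGI is violated in part of the allowed parameter range.
\end{enumerate}

Section~\ref{sec:2} recalls the conditions for macrorealism. Section~\ref{sec:3} sets up the wave-packet probabilities and derives the three results in turn. Section~\ref{sec:4} discusses their scope.

\section{Macrorealism and NSIT conditions}\label{sec:2}

Macrorealism combines two assumptions~\cite{LG}:
\begin{itemize}
\item \emph{macrorealism per se}: the observable under study has a definite value at all times;
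\item \emph{non-invasive measurability}: this value can be found without any influence on the later evolution.
\end{itemize}
Let an observable be measured at some or all of the times $t_0=0<t_1<t_2$, with outcomes $O_0,O_1,O_2$. The arguments of a probability indicate which measurements are performed. The NSIT and AoT conditions state that omitting a measurement is equivalent to performing it and summing over its outcomes. Together they are necessary and sufficient for macrorealism~\cite{Clemente}.

As in Refs.~\cite{BIPSS,BIPSS3}, we prepare an eigenstate of the observable. Then $O_0$ is certain and the first measurement has no effect. The AoT conditions, which concern the omission of the last measurement, always hold in quantum mechanics. The only remaining requirement is
\begin{equation}\label{nsit}
\mathcal N\equiv P(O_2)-\sum_{O_1}P(O_1,O_2)=0
\end{equation}
for each $O_2$.

For outcomes $\pm1$, let $C_{ab}=\langle O_aO_b\rangle$. The four three-time LGIs are $1+s_0s_1C_{01}+s_1s_2C_{12}+s_0s_2C_{02}\ge0$, with signs $s_a=\pm1$. Taking $s_0=O_0$, they become
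\begin{equation}\label{lgi}
\mathcal L\equiv1+s_1\langle O_1\rangle+s_2\langle O_2\rangle+s_1s_2C_{12}\ge0 .
\end{equation}
The usual Leggett--Garg parameter is $K_3=1-\mathcal L$. Macrorealism demands $K_3\le1$, while dichotomic projective measurements allow $K_3\le3/2$~\cite{Budroni}.

A typical WLGI is $P(O_1,O_2)\le P(-O_0,O_1)+P(O_0,O_2)$~\cite{Saha}. Since $O_0$ is certain, it reads
\begin{equation}\label{wlgi}
\mathcal W\equiv P(O_1,O_2)-P(O_2)\le0 .
\end{equation}
The other WLGIs listed in Ref.~\cite{BIPSS} are either trivial or again of this form.

\section{Macrorealism in neutrino oscillations at late times}\label{sec:3}

\subsection{Wave packets and sequential flavor measurements}

Consider $N$ mass eigenstates $|\nu_j\rangle$ with distinct masses, and write $\Delta_{jk}=m_j^2-m_k^2$. The flavor states are $|\nu_\alpha\rangle=\sum_jU^*_{\alpha j}|\nu_j\rangle$, with $U$ unitary, and $\Pi_\alpha=|\nu_\alpha\rangle\langle\nu_\alpha|$. We work in vacuum with the ultrarelativistic energies $E_j=p+m_j^2/2p$. Up to a phase common to all $j$, the evolution at momentum $p>0$ is
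\begin{equation}
V(t)=\sum_je^{-\ii m_j^2t/2p}\,|\nu_j\rangle\langle\nu_j| .
\end{equation}

At $t=0$ the neutrino is in the product of a flavor state $\psi=|\nu_\alpha\rangle$ and a spatial state, pure or mixed, with an arbitrary momentum probability density $f(p)$. We put $\psi_j=U^*_{\alpha j}$ and $w_j=|\psi_j|^2$, and denote the average over $f$ by an overline. The packet will enter only through
\begin{equation}
\chi(s)=\int_0^\infty dp\,f(p)\,e^{-\ii s/2p}.
\end{equation}
This is the Fourier transform of the probability density of $1/2p$. Hence, by the Riemann--Lebesgue lemma,
\begin{equation}\label{chi}
\chi(0)=1,\qquad|\chi|\le1,\qquad\lim_{|s|\to\infty}\chi(s)=0 .
\end{equation}
For a Gaussian packet of width $\sigma_x$, linearizing $1/2p$ around $p=E$ gives $|\chi(\Delta_{jk}t)|=\exp[-(t/L^{\rm coh}_{jk})^2]$ with $L^{\rm coh}_{jk}=4\sqrt2E^2\sigma_x/|\Delta_{jk}|$. This is the damping used in Refs.~\cite{BIPSS,BIPSS3}.

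A flavor measurement is a resolution of the identity into projectors $A$, each a sum of some of the $\Pi_\beta$. It acts by the L\"uders rule and leaves the spatial degree of freedom alone. All operators then commute with the momentum, so every probability is the average of its plane-wave value, as in Ref.~\cite{Kiers}. For outcome $A$ at $t_1$ and outcome $B$ at $t_2$,
\begin{align}
P_2(B)&=\overline{\|BV(t_2)\psi\|^2},\label{P2}\\
P_{12}(A,B)&=\overline{\|BV(t_2-t_1)AV(t_1)\psi\|^2}.\label{P12}
\end{align}
In terms of plane-wave oscillation probabilities,
\begin{equation}\label{product}
P_{12}(\Pi_\beta,\Pi_\gamma)=\overline{P_{\alpha\to\beta}(t_1)\,P_{\beta\to\gamma}(t_2-t_1)} .
\end{equation}
This is the average of a product. Reference~\cite{BIPSS} uses the product of the averages, which describes a measurement that also replaces the packet by a fresh one.

By \emph{late times} we mean that both $t_1$ and $t_2-t_1$ tend to infinity.\footnote{The limit is taken within the ultrarelativistic approximation. Physically, both intervals are much longer than all coherence lengths and much shorter than $E^3/m^4$, where the next term in the dispersion relation matters.} In the mass basis, Eqs.~\eqref{P2} and \eqref{P12} are finite linear combinations of the functions $\chi(\omega t_1-\omega'(t_2-t_1))$, where $\omega$ and $\omega'$ run over the values of $\Delta_{jk}$, including zero. At a fixed ratio $r=t_2/t_1>1$, Eq.~\eqref{chi} shows that exactly the terms with $\omega=(r-1)\omega'$ survive. The late-time limit therefore exists and does not depend on $f$.

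The terms with $\omega=\omega'=0$ always survive. Any other surviving term will be called an \emph{echo}. Echoes require $r$ to lie in the finite set
\begin{equation}
\mathcal R=\bigl\{1+|\Delta_{jk}|/|\Delta_{lm}|:\ j\ne k,\ l\ne m\bigr\}.
\end{equation}
For $r\notin\mathcal R$, Eq.~\eqref{product} has the same limit as the product of the averages. The equal-interval ratio $r=2$ always belongs to $\mathcal R$.

\subsection{NSIT conditions and a sum rule for the echoes}

In this subsection the measurement is any flavor measurement that has $\varrho\equiv\Pi_\alpha$ among its projectors, and $\mathcal N$ refers to the final outcome $\alpha$. This includes the dichotomic measurement $\{\Pi_\alpha,1-\Pi_\alpha\}$ and the complete one $\{\Pi_\beta\}$.

Define the maps $\mathcal D(F)=\sum_AAFA$ and $\mathcal C=\mathrm{id}-\mathcal D$ on $N\times N$ matrices. They are complementary orthogonal projections for the Hilbert--Schmidt product, whose norm we denote by $\|\cdot\|_2$. Both commute with taking adjoints, and $\mathcal C\varrho=0$. Split the initial state according to the mass splittings:
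\begin{equation}
\varrho=\sum_\omega\varrho_\omega,\qquad
\varrho_\omega=\sum_{\Delta_{jk}=\omega}\psi_j\psi_k^*\,|\nu_j\rangle\langle\nu_k| .
\end{equation}
With $t'=t_2-t_1$, Eqs.~\eqref{P2} and \eqref{P12} give
\begin{align}
\mathcal N&=\overline{\Tr\bigl[V^\dagger(t')\varrho V(t')\;\mathcal C\bigl(V(t_1)\varrho V^\dagger(t_1)\bigr)\bigr]}\nonumber\\
&=\sum_{\omega,\omega'}\Tr[\varrho_{\omega'}\,\mathcal C\varrho_\omega]\;\chi(\omega t_1-\omega't').
\end{align}
Since $\varrho_{-\omega}=\varrho_\omega^\dagger$, the late-time limit at fixed $r$ is
\begin{equation}\label{Ninf}
\mathcal N_\infty(r)=\mathcal N_0+2\re\sum_{\substack{\omega,\omega'>0\\ \omega=(r-1)\omega'}}\Tr[\varrho_{\omega'}\,\mathcal C\varrho_\omega],
\end{equation}
where $\mathcal N_0=\|\mathcal C\varrho_0\|_2^2$ is the value for all $r\notin\mathcal R$.

We first examine $\mathcal N_0$. For the dichotomic measurement, $\mathcal C\varrho_0$ is the sum of the block $(1-\varrho)\varrho_0\varrho$ and its adjoint. The block has squared norm $\|\varrho_0\psi\|^2-\langle\psi|\varrho_0|\psi\rangle^2$, so
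\begin{equation}\label{N0}
\mathcal N_0=2\Bigl[\sum_jw_j^3-\Bigl(\sum_jw_j^2\Bigr)^2\Bigr].
\end{equation}
For $N=2$ this equals $\sin^2(4\theta)/8$. It is the constant of Ref.~\cite{BIPSS}, where the sign is opposite because the appearance channel is used. Equation~\eqref{N0} vanishes whenever the nonzero $w_j$ are equal, so the exception at maximal mixing has analogues for every $N$.

To bound $\mathcal N_0$ for a general measurement, let $\mathcal E$ be the orthogonal projection onto matrices diagonal in the mass basis. Put $\mathcal T=\mathcal D\mathcal E\mathcal D$ and $\varrho'=\varrho-1/N$. Both $\mathcal D$ and $\mathcal E$ fix the identity matrix, and $\mathcal D\varrho'=\varrho'$. Hence
\begin{equation}
\mathcal N_0=\|\mathcal E\varrho'\|_2^2-\|\mathcal D\mathcal E\varrho'\|_2^2=\Tr[\varrho'(\mathcal T-\mathcal T^2)\varrho'] .
\end{equation}
As $\mathcal T$ is self-adjoint, $\mathcal T-\mathcal T^2\le1/4$. Together with $\|\varrho'\|_2^2=1-1/N$, this yields
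\begin{equation}\label{upper}
0\le\mathcal N_0\le\frac{N-1}{4N}.
\end{equation}

The upper bound is attained by the complete measurement. In that case $\mathcal T$ acts on flavor-diagonal matrices as $WW^{\mathsf T}$, where $W_{\beta j}=|U_{\beta j}|^2$. List the flavor $\alpha$ first and let $U$ be the real Householder reflection whose first column is $(\sqrt{d},\sqrt{d'},\dots,\sqrt{d'})$, with $d+(N-1)d'=1$ and $d-d'=1/\sqrt2$. Then $W$ is symmetric and doubly stochastic, and $(1,0,\dots,0)-(1,\dots,1)/N$ is an eigenvector with eigenvalue $d-d'$. Thus $\mathcal T\varrho'=\varrho'/2$, which gives equality in Eq.~\eqref{upper}. The bound is one quarter of the largest NSIT violation available to an $N$-level system, $1-1/N$~\cite{Schild}.

We now include the echoes. Their individual sizes depend on $U$ and on coincidences among the splittings, but their sum is simple. Each pair $\omega,\omega'>0$ contributes to Eq.~\eqref{Ninf} for exactly one $r$. With $\varrho_+=\sum_{\omega>0}\varrho_\omega$, it follows that
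\begin{equation}\label{echosum}
\sum_{r\in\mathcal R}[\mathcal N_\infty(r)-\mathcal N_0]=2\re\Tr[\varrho_+\,\mathcal C\varrho_+].
\end{equation}
Write $\varrho_+=(G+\ii J)/2$ with $G$ and $J$ Hermitian. Explicitly,
\begin{equation}
G=\varrho-\varrho_0,\qquad J_{jk}=-\ii\sgn(\Delta_{jk})\,\psi_j\psi_k^* .
\end{equation}
The right-hand side of Eq.~\eqref{echosum} equals $(\|\mathcal CG\|_2^2-\|\mathcal CJ\|_2^2)/2$. From $\mathcal C\varrho=0$ we have $\mathcal CG=-\mathcal C\varrho_0$, so $\|\mathcal CG\|_2^2=\mathcal N_0$. Therefore
\begin{equation}\label{identity}
\mathcal N_0+2\sum_{r\in\mathcal R}[\mathcal N_0-\mathcal N_\infty(r)]=\|\mathcal CJ\|_2^2 .
\end{equation}

It remains to estimate the last norm. The map $\mathcal C$ retains the block $(1-\varrho)J\varrho$ and its adjoint, and for the dichotomic measurement it retains nothing else. Also $\langle\psi|J|\psi\rangle=0$, because $\sgn(\Delta_{jk})$ is antisymmetric. Hence
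\begin{equation}
\|\mathcal CJ\|_2^2\ge2\|J\psi\|^2=2\sum_jw_jy_j^2,
\end{equation}
where $y_j=\sum_k\sgn(\Delta_{jk})w_k$. Cut $[-1,1]$ into consecutive intervals of lengths $2w_j$, in order of increasing mass. Their midpoints are the $y_j$, and so
\begin{equation}
\frac13=\frac12\int_{-1}^1y^2\,dy=\sum_jw_j\Bigl(y_j^2+\frac{w_j^2}{3}\Bigr).
\end{equation}
Inserting this in Eq.~\eqref{identity}, we arrive at the sum rule
\begin{equation}\label{sumrule}
\mathcal N_0+2\sum_{r\in\mathcal R}[\mathcal N_0-\mathcal N_\infty(r)]\ge\frac23\Bigl(1-\sum_j|U_{\alpha j}|^6\Bigr),
\end{equation}
with equality for the dichotomic measurement. Since $\mathcal N_0$ is itself a value of $\mathcal N_\infty$, the triangle inequality gives
\begin{equation}\label{lower}
\max_{r>1}|\mathcal N_\infty(r)|\ge\frac{2\bigl(1-\sum_j|U_{\alpha j}|^6\bigr)}{3\,(4|\mathcal R|+1)} .
\end{equation}
The right-hand side is positive unless $\nu_\alpha$ is a mass eigenstate, in which case all outcomes are certain and NSIT holds. This proves the first result.

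\emph{For any number of flavors, any distinct masses, any mixing matrix and any wave packet, NSIT holds in the late-time limit for all ratios $t_2/t_1$ if and only if the initial flavor state is a mass eigenstate.}

For two flavors $\mathcal R=\{2\}$, and Eqs.~\eqref{N0} and \eqref{sumrule} give
\begin{equation}\label{twoflavor}
\mathcal N_\infty(2)=\tfrac12\sin^22\theta-\tfrac34\sin^42\theta .
\end{equation}
At maximal mixing this is $-1/4$, twice the largest modulus possible without the echo. That special case is the qubit effect of Refs.~\cite{Smirne,Strasberg,Milz}. The lower bound \eqref{lower} becomes $\sin^2(2\theta)/10$, and it is attained at $\sin^22\theta=4/5$.

\subsection{Comparison with the Leggett--Garg inequalities}

Let the observable be $O=2\Pi-1$, where $\Pi$ is any sum of flavor projectors, and write $F(t)=V^\dagger(t)FV(t)$. The projectors $A_s=(1+sO)/2$ satisfy $\sum_ssA_sFA_s=(OF+FO)/2$ for every $F$. Equation~\eqref{P12} then gives $C_{12}=\re\overline{\langle\psi|O(t_1)O(t_2)|\psi\rangle}$. The LGIs thus take Halliwell's quasiprobability form~\cite{Halliwell},
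\begin{equation}\label{q}
\mathcal L=4q(A,B),\quad q(A,B)=\re\overline{\langle\psi|A(t_1)B(t_2)|\psi\rangle},
\end{equation}
with $A=A_{s_1}$ and $B=A_{s_2}$. In the mass basis,
\begin{equation}\label{qsum}
q=\re\sum_{i,j,k}\psi_i^*A_{ij}B_{jk}\psi_k\;\chi\bigl(\Delta_{ki}t_1+\Delta_{kj}(t_2-t_1)\bigr).
\end{equation}

Call $(i,j,k)$ an \emph{echo triple} if $m_k$ lies strictly between $m_i$ and $m_j$, and assign to it the ratio
\begin{equation}
r_{ijk}=\Delta_{ji}/\Delta_{jk}\in\mathcal R .
\end{equation}
For any other triple, $\Delta_{ki}$ and $\Delta_{kj}$ do not have opposite signs. The argument of $\chi$ in Eq.~\eqref{qsum} then diverges at late times, unless $i=j=k$. Consequently, without assuming a fixed ratio,
\begin{align}
q={}&\sum_lw_lA_{ll}B_{ll}+o(1)\nonumber\\
&+\re\sum_{\rm echo}\psi_i^*A_{ij}B_{jk}\psi_k\;\chi\bigl(\Delta_{jk}(r_{ijk}t_1-t_2)\bigr).\label{qlate}
\end{align}

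The condition $t_2=r_{ijk}t_1$ is equivalent to
\begin{equation}
m_i^2t_1+m_j^2(t_2-t_1)=m_k^2t_2 .
\end{equation}
It says that a component travelling first as $\nu_i$ and then as $\nu_j$ meets, at time $t_2$, the component that travelled as $\nu_k$ throughout. This needs three different velocities, and it happens at the same time for all energies. For Gaussian packets the echo occupies a window of width $L^{\rm coh}_{jk}$ in $t_2$, however large $t_1$ is.

The first sum in Eq.~\eqref{qlate} is nonnegative. Hence all four LGIs hold in the late-time limit at every fixed ratio other than the $r_{ijk}$. With the physical splittings, $r=2$ is not one of the $r_{ijk}$, in agreement with the absence of late-time violations in Ref.~\cite{BIPSS3}.

For $N=2$ there is no echo triple at all. The WLGIs then hold in the limit as well. Indeed, the averaged transition probability tends to $\kappa=\sin^2(2\theta)/2\le1/2$. Bounding one factor in Eq.~\eqref{product} by $1$ gives $P_{12}\le\kappa+o(1)$ if the history contains a change of flavor, and $P_{12}\le1-\kappa+o(1)$ otherwise. In each case $P_{12}\le P_2+o(1)$. The conclusion of Ref.~\cite{BIPSS} on the inequalities therefore holds for every mixing angle, every packet and every choice of late times.

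Now let $N\ge3$. We call the masses \emph{generic} if different echo triples have different ratios $r_{ijk}$. This excludes finitely many algebraic hypersurfaces, and for $N=3$ it excludes only equally spaced squared masses. For generic masses, any two arguments of $\chi$ in Eq.~\eqref{qlate} are linearly independent forms in $(t_1,t_2)$. There is then a constant $c_0>0$ such that at most one of them is smaller than $c_0t_2$ in modulus. By Eq.~\eqref{chi}, all the other echo terms are $o(1)$. It follows that $\liminf q\ge\min Q_{ijk}$, where the minimum is over echo triples and
\begin{equation}
Q_{ijk}=w_iA_{ii}B_{ii}+w_kA_{kk}B_{kk}-\sqrt{w_iw_k}\,|A_{ij}||B_{jk}| .
\end{equation}
To bound $Q_{ijk}$ we use the diagonal entries of $A^2=A$,
\begin{equation}\label{idem}
A_{ll}(1-A_{ll})=\sum_{m\ne l}|A_{lm}|^2 .
\end{equation}

Suppose first that $B=1-A$. Put $\xi=\sqrt{w_i}|A_{ij}|$ and $\eta=\sqrt{w_k}|A_{jk}|$. Equation~\eqref{idem} with $l=i$ and $l=k$ gives $Q_{ijk}\ge\xi^2+\eta^2-\xi\eta\ge0$.

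Suppose next that $B=A$. If $A_{jj}=0$, then $A_{ij}=0$ and $Q_{ijk}\ge0$. Otherwise set $g=|A_{ij}||A_{jk}|/A_{jj}$. Positivity of $A$ gives $|A_{ij}|^2\le A_{ii}A_{jj}$ and $|A_{jk}|^2\le A_{jj}A_{kk}$, so that $A_{ii}A_{kk}\ge g^2$. Equation~\eqref{idem} with $l=j$ gives $A_{jj}(1-A_{jj})\ge2gA_{jj}$, that is $A_{jj}\le1-2g$. By the inequality between arithmetic and geometric means,
\begin{align}
Q_{ijk}&\ge\sqrt{w_iw_k}\,\bigl(2A_{ii}A_{kk}-gA_{jj}\bigr)\nonumber\\
&\ge\sqrt{w_iw_k}\,\bigl(4g^2-g\bigr)\ge-\frac1{32}.\label{Qbound}
\end{align}
The last step uses $4g^2-g\ge-1/16$ and $\sqrt{w_iw_k}\le1/2$.

The value $-1/32$ is attained. Choose any echo triple and complete the orthonormal pair
\begin{equation}\label{optimal}
\begin{aligned}
|\nu_\alpha\rangle&=\bigl(|\nu_i\rangle-|\nu_k\rangle\bigr)/\sqrt2,\\
|\nu_\beta\rangle&=\bigl(|\nu_i\rangle+|\nu_k\rangle+\sqrt6\,|\nu_j\rangle\bigr)/\sqrt8
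\end{aligned}
\end{equation}
to a flavor basis. For $A=B=\Pi_\beta$ and $t_2=r_{ijk}t_1$, Eq.~\eqref{qlate} gives $q\to1/64-3/64=-1/32$. Since $K_3=1-4q$, we have proved the second result.

\emph{For $N\ge3$ flavors with generic masses, every mixing matrix, dichotomic flavor observable and wave packet satisfies}
\begin{equation}\label{98}
\limsup_{t_1,\;t_2-t_1\to\infty}K_3\le\frac98 .
\end{equation}
\emph{For every such mass spectrum and every wave packet, equality holds for the mixing \eqref{optimal}. At a fixed ratio $t_2/t_1$, a late-time violation is possible only if that ratio is one of the $r_{ijk}$.}

For three flavors, $K_3\to9/8$ is realized with $\theta_{12}=\pi/4$, $\theta_{13}=0$ and $\theta_{23}=\pi/3$, by preparing $\nu_e$ and measuring $\Pi_\mu$.

\subsection{Violations for the observed mixing}

Let $N=3$. We prepare $\nu_e$ and measure $O=2\Pi_\beta-1$, with $\beta=\mu$ or $\tau$. Consider the echo triple with $j=3$. Its intermediate mass has the label $k=2$ for normal ordering (NO) and $k=1$ for inverted ordering (IO). Its ratio is
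\begin{equation}\label{rstar}
r_*=1+\Delta_{21}/|\Delta_{3k}|\approx1.03 .
\end{equation}
Put $w_l=|U_{el}|^2$ and $u_l=|U_{\beta l}|^2$, and define
\begin{equation}
\begin{gathered}
X=\sum_lw_lu_l,\qquad Y=\sum_lw_lu_l^2,\qquad S=\sum_lu_l^2,\\
Z=w_1u_1+w_2u_2-w_3u_3 .
\end{gathered}
\end{equation}
The numbers $z_l=U_{\beta l}U^*_{el}$ satisfy $|z_l|^2=w_lu_l$ and $z_1+z_2=-z_3$. Hence $2\re(z_1^*z_2)=-Z$. The echo term in Eq.~\eqref{qlate} is $u_3\re(z_1^*z_2)$, so at the ratio $r_*$
\begin{equation}\label{qphys}
q(\Pi_\beta,\Pi_\beta)\to Y-\tfrac12u_3Z .
\end{equation}

For the Wigner form we also need the sequential probability. By Eq.~\eqref{product}, $P_{12}(\Pi_\beta,\Pi_\beta)$ equals
\begin{equation}
\sum_{l,m,n,n'}z_lz_m^*u_nu_{n'}\,\chi\bigl(\Delta_{lm}t_1+\Delta_{nn'}(t_2-t_1)\bigr).
\end{equation}
The three positive splittings are $\Delta_{21}$, $|\Delta_{3k}|$ and their sum. Since $\Delta_{21}<|\Delta_{3k}|/2$, the only quotient of two of them that equals $r_*-1$ is the one in Eq.~\eqref{rstar}. Besides the terms with $l=m$ and $n=n'$, just two terms survive. They have $\{l,m\}=\{1,2\}$ and $\{n,n'\}=\{3,k\}$, with $\Delta_{lm}$ and $\Delta_{nn'}$ of opposite signs. Thus
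\begin{equation}\label{pphys}
P_{12}(\Pi_\beta,\Pi_\beta)\to XS-u_3u_kZ .
\end{equation}
Finally, expanding the square in Eq.~\eqref{P12} gives
\begin{equation}\label{expand}
P_{12}(1-A,B)-P_2(B)=P_{12}(A,B)-2q(A,B).
\end{equation}
Take the LGI with $s_1=s_2=1$ and the WLGI with $O_1=-1$, $O_2=1$. By Eqs.~\eqref{qphys}, \eqref{pphys} and \eqref{expand}, their late-time values at the ratio $r_*$ are
\begin{align}
\mathcal L_\beta&=4Y-2u_3Z,\label{Lphys}\\
\mathcal W_\beta&=XS-2Y+u_3(1-u_k)Z.\label{Wphys}
\end{align}
In each formula the last term is the echo. Tribimaximal mixing, $w=(\frac23,\frac13,0)$ and $u=(\frac16,\frac13,\frac12)$, lies exactly on the boundary $\mathcal L_\beta=0$. It violates the WLGI by $4/81$ for NO and by $11/162$ for IO.

For realistic values we fix the well-measured electron row,
\begin{equation}\label{erow}
w=(0.678,\ 0.300,\ 0.022).
\end{equation}
This corresponds to $\sin^2\theta_{12}\approx0.307$ and $\sin^2\theta_{13}=0.022$~\cite{NuFit}. We allow any CP phase $\delta$ and any $\theta_{23}$ with $0.4\le\sin^2\theta_{23}\le0.6$, an interval that contains the $3\sigma$ range of Ref.~\cite{NuFit}. By unitarity the other two rows are
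\begin{equation}\label{rows}
u=(0.161,\ 0.350,\ 0.489)\pm(a,\,-a-b,\,b),
\end{equation}
with the upper sign for $\mu$ and the lower sign for $\tau$. In the standard parametrization, with $s_{ij}=\sin\theta_{ij}$ and $c_{ij}=\cos\theta_{ij}$,
\begin{align}
a={}&\tfrac12(s_{12}^2-c_{12}^2s_{13}^2)\cos2\theta_{23}\nonumber\\
&+s_{12}c_{12}s_{13}\sin2\theta_{23}\cos\delta,\\
b={}&-\tfrac12c_{13}^2\cos2\theta_{23}.
\end{align}
We have $|\cos2\theta_{23}|\le0.2$ and $s_{12}c_{12}s_{13}<0.069$. Therefore $|a|\le0.031+0.069=0.1$ and $|b|\le0.1$.

With $x=0.378a-0.278b$, Eqs.~\eqref{erow} and \eqref{rows} give exactly
\begin{align*}
X&=0.224916\pm x,\\
S&=0.387542\mp x+2(a^2+ab+b^2),\\
Z&=0.2034\pm(0.378a-0.322b),\\
\tfrac12(Y_\mu+Y_\tau)&=0.0595851+0.978a^2+0.6ab+0.322b^2 .
\end{align*}
The terms odd in $(a,b)$ cancel in the mean $\mathcal W_{\rm av}=(\mathcal W_\mu+\mathcal W_\tau)/2$. Substituting in Eq.~\eqref{Wphys} and rounding the coefficients to four decimals, we find
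\begin{align*}
\mathcal W_{\rm av}^{\rm NO}&=0.0326-1.4642a^2-0.0635ab-0.4348b^2,\\
\mathcal W_{\rm av}^{\rm IO}&=0.0514-1.8339a^2-0.2688ab-0.5416b^2 .
\end{align*}
For $|a|,|b|\le0.1$ the quadratic terms are smaller in modulus than $0.020$ and $0.027$, respectively. This gives the third result.

\emph{For the electron row \eqref{erow}, every $\delta$, every $\theta_{23}$ with $0.4\le\sin^2\theta_{23}\le0.6$ and every wave packet, a WLGI is violated in the late-time limit at the ratio $r_*$:}
\begin{equation}
\max(\mathcal W_\mu,\mathcal W_\tau)>
\begin{cases}0.012&\text{(NO)},\\ 0.024&\text{(IO)}.\end{cases}
\end{equation}

A positive $\mathcal W_\beta$ means that removing the $\nu_\beta$ component at $t_1$ increases the number of $\nu_\beta$ found at $t_2$. The role of the echo is visible at $\theta_{23}=\pi/4$ and $\cos\delta=0$, where $a=b=0$. There $\mathcal W_\beta\approx-0.032$ for $r\notin\mathcal R$, whereas at $r_*$ it is $0.033$ for NO and $0.051$ for IO.

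The standard LGI is more sensitive to the parameters, because the observed mixing is close to the tribimaximal boundary. By Eq.~\eqref{Lphys} it fails if and only if $u_3Z>2Y$. For example, $\sin^2\theta_{23}=0.58$ and $\delta=3\pi/2$ give the muon row $u\approx(0.1377,0.2951,0.5672)$. Then $Y\approx0.04605$, $Z\approx0.1694$ and $\mathcal L_\mu\approx-0.008$ for both orderings.

\section{Conclusions}\label{sec:4}

We have determined the late-time behavior of the three-time conditions for macrorealism under projective flavor measurements, for any number of flavors and any wave packet. The outcome sharpens the picture of Refs.~\cite{BIPSS,BIPSS3} on both sides. The failure of NSIT has no exceptional mixing angles once the ratio of the measurement times is free, and the sum rule \eqref{sumrule} bounds it from below. The late-time validity of the LGIs, in turn, holds for two flavors but not in general. With three different velocities an echo can carry $K_3$ up to $9/8$, and for the observed mixing it violates the Wigner form of the inequalities.

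The echoes rely on an ideal intermediate measurement that leaves the momentum undisturbed. If the packet is prepared afresh, as in the prescription of Ref.~\cite{BIPSS}, they are absent and NSIT is governed by $\mathcal N_0$ and the bound \eqref{upper}. Present detectors cannot measure the flavor of one neutrino twice, so for neutrinos our statements concern the predictions of the theory. The derivations use only an $N$-level Hamiltonian whose overall scale has a continuous distribution, and they apply equally to inhomogeneously broadened ensembles with this property.

Several questions remain open. We have not found the optimal late-time bound when several echo triples share one ratio, nor the bounds for LGIs with more than three times. In matter, the ratios of the level splittings depend on the energy, and the echoes will then depend on the spectrum.

\end{document}
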